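\documentclass{article}
\usepackage[left=3cm, right=3cm, top=2cm, bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\CE}{CE}

\title{Lattice Bounds for Subset Preservers and Periodic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study how many edges are needed to preserve prescribed distances in an unweighted graph exactly.
For $p$ demand pairs on $n$ nodes, the best lower bounds are the lattice bounds of Coppersmith and Elkin, which begin with $\Omega(n^{4/5}p^{2/5})$.
We first show that this bound survives when the demands are all pairs among $\sigma$ terminals: \emph{subset preservers} of undirected unweighted graphs need $\Omega(n^{4/5}\sigma^{4/5})$ edges for $n^{1/4}\le\sigma\le n^{7/23}$.
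The previous bound in this range was $\Omega(n^{10/11}\sigma^{4/11})$.

In the second part we prove that the lattice bounds are optimal up to $n^{o(1)}$, for every $p$ and for arbitrary demand pairs, in all Cayley graphs of abelian groups.
The same holds for every graph on which an abelian group acts freely with $n^{o(1)}$ orbits.
We do not close the gap for general graphs, and we leave a conjecture that the lattice bounds are correct there too.
\end{abstract}

\section{Introduction}

Which graphs are the hardest to sparsify when some of their distances must be kept exactly?
This question is formalized by the following object, which is also a standard ingredient of additive spanners \cite{BV21}.
All graphs in this paper are unweighted, and they are undirected unless we say otherwise.

\begin{definition}[Distance Preservers \cite{CE06}]
Let $G=(V,E)$ be a graph and let $P\subseteq V\times V$ be a set of demand pairs.
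A \emph{distance preserver} of $G,P$ is a subgraph $H$ with $\dist_H(u,v)=\dist_G(u,v)$ for every $(u,v)\in P$.
When $P=S\times S$, we call $H$ a \emph{subset preserver} and the nodes of $S$ \emph{terminals}.
\end{definition}

Coppersmith and Elkin \cite{CE06} obtained lower bounds from straight lines in $k$-dimensional lattices.
For $n$ nodes and $p$ demand pairs, these bounds are the terms of
$$\CE(n,p):=\sup_{k\ge1}\ n^{\frac{2k}{k^2+1}}\,p^{\frac{k^2-k}{k^2+1}},$$
where $k$ ranges over the integers.
Note that $\CE(n,p)\ge\max\{n,p\}$, and that $\CE(n,p)=n^{4/5}p^{2/5}$ for $n^{1/2}\le p\le n$.

On the other side, Bodwin and Vassilevska Williams \cite{BV21} proved an upper bound of $O(n^{2/3}p^{2/3}+np^{1/3})$ and conjectured that the last term can be replaced by $n$.
After progress by Chen, Chen, Tan and Yang \cite{CCTY26}, Green-Maimon and Parter \cite{GP26} nearly confirmed this with a bound of $O(n+(np\log n)^{2/3})$.
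A polynomial gap remains: at $p=n$, the answer lies between $n^{6/5}$ and $n^{4/3}$.
We give two results about the lower end of this gap.

\subsection{Subset Preservers}

The spanner construction of \cite{BV21} handles each bottlenecked cluster with a subset preserver on its boundary.
The demands $S\times S$ are highly structured, so one could hope that they are cheaper than $|S|^2$ arbitrary pairs.
The known lower bounds leave a lot of room for this.
With $\sigma=|S|$, the bound of \cite{CE06} is $\Omega(n^{10/11}\sigma^{4/11}+n^{9/11}\sigma^{6/11})$; see \cite{Bod21} for further bounds at larger $\sigma$.
We show that, above the threshold $\sigma=n^{1/4}$ for linear size, the full pairwise bound $\CE(n,\sigma^2)$ applies.

\begin{theorem}\label{thm:subset}
For $n^{1/4}\le\sigma\le n^{7/23}$, there is an $n$-node graph with at most $\sigma$ terminals for which every subset preserver has $\Omega(n^{4/5}\sigma^{4/5})$ edges.
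\end{theorem}

In particular, the forced average degree rises from $(\sigma^4/n)^{1/11}$ to $(\sigma^4/n)^{1/5}$.
Any asymptotic improvement of Theorem \ref{thm:subset} would also improve the pairwise lower bound.

\subsection{Periodic Graphs}

It is natural to try to beat $\CE(n,p)$ by changing the ingredients of the lattice construction.
One might use another abelian group, generators that are not in convex position, demand paths that are not straight, or paths that alternate between kinds of steps as in \cite{Hesse03,AB17}.
We prove that none of these changes can gain a polynomial factor.

\begin{definition}[Periodic Graphs]
A graph is \emph{$m$-periodic} if an abelian group acts on it by automorphisms, freely on the nodes, with $m$ orbits.
\end{definition}

\noindent The $1$-periodic graphs are exactly the Cayley graphs of abelian groups.

\begin{theorem}\label{thm:periodic}
For every $\gamma>0$, every $m$-periodic $n$-node graph, directed or undirected, and every set of $p$ demand pairs, there is a distance preserver on $O_\gamma(m^3n^\gamma\CE(n,p))$ edges.
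Conversely, $n^{-o(1)}\CE(n,p)$ edges are needed in the worst case, even for undirected graphs with $m=1$.
\end{theorem}

This determines the exponent for abelian Cayley graphs at every value of $p$.
For example, $n$ demand pairs need $n^{6/5\pm o(1)}$ edges in the worst case.
The theorem says nothing new about graphs without symmetry, and we have not been able to extend it to them.

\begin{conjecture}\label{cjt:ce}
Every $n$-node unweighted graph with $p$ demand pairs has a distance preserver on $n^{o(1)}\CE(n,p)$ edges.
\end{conjecture}

\noindent Under this conjecture, Theorem \ref{thm:subset} is tight up to $n^{o(1)}$.

\paragraph{Technical Overview.}
For Theorem \ref{thm:subset} we start from the planar lattice of \cite{CE06} and let each terminal serve many lattice lines through a tree.
The difficulty is to make a constant fraction of all terminal pairs force a line of their own, when many lines are almost equally good.
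We select the line in two stages.
Quadratic path lengths in the trees select a narrow bundle of parallel lines.
Inside the bundle, the source fixes one digit of the line's index and the target fixes the other.
The lattice norm has a corner in the direction of the bundle, so a mismatch between two lines has a linear cost, and this separates lines that the quadratic terms cannot.

For Theorem \ref{thm:periodic} we reduce to sets with no long convex relation.
We model such a set in $\RR^k$ and show that it lies near the boundary of its convex hull.
If $k$ is large we shorten the sums under consideration, and if $k$ is small we pass to a thin cap.
Comparing the two moves gives exactly the exponents in $\CE(n,p)$.
For lattice points in exactly convex position, the corresponding count is Andrews' theorem \cite{And63}.
A density increment through convex position was used by Pham and Zakharov \cite{PZ24} for non-averaging sets.
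Our Fourier step follows the Bogolyubov method as developed by Green and Ruzsa \cite{GR07}, the partition into caps is that of Dudley \cite{Dud74} and Bronshtein and Ivanov \cite{BI75}, and the support bound in Lemma \ref{lem:canon} is the exchange argument of Eisenbrand and Shmonin \cite{ES06}.
We include proofs of all these steps.

\section{Subset Preservers}

The construction has integer parameters $d\ge2$ and $b\ge d^2$. We set
$$h=4d^2,\qquad R=90d^2,\qquad W=16Rb^2,\qquad \ell=d^4W,\qquad Z=d^2\ell .$$
Note that $W^2/Z=W/d^6\ge1440$.

\subsection{The Lattice}

The \emph{lattice nodes} are the integer points $(y,z)$ with $0\le y\le3d\ell$ and $0\le z\le Z+d^2$.
Two of them are adjacent if they differ by one of the \emph{generators}
$$\pm v_a,\qquad v_a:=(a,\,h-a^2),\qquad a\in\ZZ,\ |a|\le d.$$
Let $\|\cdot\|$ be the norm whose unit ball is the convex hull of the generators.
This ball contains $(d,0)$ and $(0,h)$, so $\|(y,z)\|\le|y|/d+|z|/h$.
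In particular, any two lattice nodes are at norm distance less than $4\ell$.
Define
$$D(y):=\|(y,Z)\|,\qquad y_a:=\frac{aZ}{h-a^2}.$$
From now on a \emph{direction} is an integer $1\le a\le d-1$.
Then $0<y_a\le d\ell/3$, and $y_a$ increases with $a$.

\begin{lemma}[Corners]\label{lem:corner}
There are intervals $I_1<\dots<I_{d-1}$ in $[0,1/d]$, with lengths in $[\frac1{15d^2},\frac1{3d^2}]$ and pairwise distances at least $\frac2{15d^2}$, such that
$$D(y)\ge D(y_a)+\xi(y-y_a)+\frac{|y-y_a|}{15d^2}\qquad\text{for all }\xi\in I_a,\ y\in\RR .$$
Moreover $\|v_a\|=1$, and the only way to write $Lv_a$ as a sum of at most $L$ generators is to use $L$ copies of $v_a$.
\end{lemma}
\begin{proof}
For $0\le a\le d-1$ let $F_a(y,z)=\frac{z+(2a+1)y}{h+a(a+1)}$.
For every integer $|e|\le d$ we have
$$0<F_a(v_e)=1-\frac{(e-a)(e-a-1)}{h+a(a+1)}\le1,$$
with equality on the right exactly for $e\in\{a,a+1\}$.
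So $F_a\le\|\cdot\|$.
For a direction $a$, the function $F_{a-1}+F_a$ equals $2$ on $v_a$ and is smaller on every other generator.
This proves the last sentence of the lemma.

The coefficient of $y$ in $F_a$ is $g(a+\frac12)$, where $g(x)=2x/(h-\frac14+x^2)$.
On $[0,d]$ we have $0\le g\le1/d$ and $\frac1{5d^2}\le g'\le\frac1{d^2}$.
Let $I_a$ be the middle third of $[g(a-\frac12),g(a+\frac12)]$.
The inequality follows because $D(y)\ge\max\{F_{a-1}(y,Z),F_a(y,Z)\}$, and both functions equal $D(y_a)$ at $y=y_a$.
\end{proof}

\subsection{Bundles and Terminals}

A \emph{source site} is a multiple $s$ of $W$ in $[0,d\ell)$, and a \emph{target site} is a multiple $t$ of $W$ in $[0,3d\ell)$.
A pair of sites $(s,t)$ is \emph{active} if
$$t-s=y_a+Z\xi\qquad\text{for some direction $a$ and some }\xi\in I_a.$$
The intervals $y_a+ZI_a$ are disjoint, so $a$ and $\xi$ are determined by the pair.
We also associate with it
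$$\rho:=Z\xi/2,\qquad c:=s+\rho,\qquad c':=t-\rho=c+y_a,$$
and call $c$ and $c'$ its \emph{start center} and \emph{end center}.
Each interval $y_a+ZI_a$ lies in $[0,2d\ell]$ and has length between $d^4W/15$ and $d^4W/3$.
This gives the following facts.
\begin{enumerate}
\item[(a)] There are $\Theta(d^{10})$ active pairs.
\item[(b)] Distinct active pairs with the same $s$ have start centers at least $W/2$ apart.
Those with the same $t$ have end centers at least $W/2$ apart.
Indeed, the two values of $\rho$ differ by at least $W/2$ if the directions agree, and by at least $\ell/15\ge W$ otherwise.
\item[(c)] For a fixed direction, the start centers $c=(s+t-y_a)/2$ lie on a grid of spacing $W/2$, and each belongs to at most $d^4$ active pairs.
\end{enumerate}

Using (c), give each active pair an offset $(\alpha,\beta)\in\{0,\dots,d^2-1\}^2$, so that pairs with the same direction and start center have different offsets.
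The \emph{bundle} of the pair consists of $b^2$ \emph{lines}, numbered $0\le k<b^2$.
Line $k$ starts at the lattice node $(x,\beta)$, where
$$x=\lceil c\rceil+\alpha+Rk\in[c,\,c+W/16],$$
and takes $\lfloor D(y_a)\rfloor=\Theta(\ell)$ steps of $v_a$.
We call $x$ its \emph{start position} and $x'=x+y_a$ its \emph{end position}.
Its first node is within norm distance $1/4$ of $(x,0)$, and its last node is within norm distance $5/4$ of $(x',Z)$.

The lines are pairwise edge-disjoint.
Lines of different directions use different generators.
Lines of the same direction have distinct first nodes, all with $0\le z<d^2$, while every step increases $z$ by at least $3d^2$.

The terminals are new nodes: a \emph{source} $(s,i)$ for each source site $s$ and $0\le i<b$, and a \emph{target} $(t,j)$ for each target site $t$ and $0\le j<b$.
Each terminal is the root of a private tree whose leaves are lattice nodes.
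For each active pair $(s,t)$ we do the following, using new internal nodes for every path.
\begin{enumerate}
\item Join each terminal $(s,i)$ and each terminal $(t,j)$ to a new \emph{hub} of its own, by a path of length $2\ell+\lfloor\rho^2/Z\rfloor$.
\item For all $0\le i,j<b$, take line $i+bj$ of the bundle, with start position $x$.
Join its first node to the hub of $(s,i)$ by a path of length $W/d+\lfloor\xi(x-c)\rfloor$.
Join its last node to the hub of $(t,j)$ by a path of length $W/d+\lfloor-\xi(x-c)\rfloor$.
\end{enumerate}

\subsection{Analysis}

We first check that the trees do not distort the lattice.

\begin{lemma}[No Shortcuts]\label{lem:noshort}
Every simple path between lattice nodes $u,u'$ has length at least $\|u-u'\|$, with strict inequality if it uses a tree edge.
\end{lemma}
\begin{proof}
The path consists of lattice edges, each of norm at most $1$, and leaf-to-leaf paths in trees.
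A leaf-to-leaf path through a root has length at least $4\ell$, which exceeds the norm distance between any two lattice nodes.
Any other one joins two leaves of the same hub.
These are at norm distance at most $W/(16d)$, while the path has length at least $W/d$.
\end{proof}

\begin{lemma}[Lines are Forced]\label{lem:forced}
If $(s,t)$ is active, then every shortest path from $(s,i)$ to $(t,j)$ contains line $i+bj$ of its bundle.
\end{lemma}
\begin{proof}
Let $a,\xi,\rho,c,c'$ belong to $(s,t)$, and let $T=2\ell+W/d$.
The route along line $i+bj$ has length at most
$$\Lambda:=2T+2\rho^2/Z+D(y_a).$$

Now take any shortest path.
It descends the source's tree to the first node of some line, with start position $x$, in a bundle with start center $c_1$.
It finishes by climbing the target's tree from the last node of some line, with end position $x'$, in a bundle with end center $c_2'$.
Before rounding, the lengths in the trees are $T$ plus tangent lines to the parabolas $(x-s)^2/Z$ and $(t-x')^2/Z$, taken at $c_1$ and $c_2'$.
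So the first and last parts have lengths at least
$$T-2+\frac{(x-s)^2-(x-c_1)^2}{Z}\qquad\text{and}\qquad T-2+\frac{(t-x')^2-(x'-c_2')^2}{Z}.$$
By Lemma \ref{lem:noshort}, the middle part has length at least $D(x'-x)-3/2$.

Expand $x-s=\rho+(x-c)$ and $t-x'=\rho-(x'-c')$, and apply Lemma \ref{lem:corner}.
The linear terms sum to $\xi(x-c)-\xi(x'-c')+\xi(x'-x-y_a)=0$.
Hence the path has length at least
$$\Lambda-\frac{11}2+\frac{(x-c)^2-(x-c_1)^2}{Z}+\frac{(x'-c')^2-(x'-c_2')^2}{Z}+\frac{|x'-x-y_a|}{15d^2}.$$

If the first line is in the bundle of $(s,t)$, then the term involving $c_1$ is zero.
Otherwise (b) gives $|x-c|\ge7W/16$, while $|x-c_1|\le W/16$, so this term is at least $W^2/(6Z)\ge240$.
The same holds for the term involving $c_2'$.
Since the path is shortest, both lines are in the bundle of $(s,t)$.

Their numbers are therefore $i+bj'$ and $i'+bj$ for some $0\le i',j'<b$.
If these differ, then $|x'-x-y_a|\ge R$, and the last term is at least $6$.
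So both are line $i+bj$.
By Lemmas \ref{lem:corner} and \ref{lem:noshort}, this line is the unique shortest path between its endpoints.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:subset}]
There are $4d^5b$ terminals, and $\ell=\Theta(d^6b^2)$.
The lattice has $O(d^3\ell^2)=O(d^{15}b^4)$ nodes.
The paths from roots to hubs have $O(d^{10}b\ell)=O(d^{16}b^3)$ nodes, and those from hubs to leaves have $O(d^{10}b^2W/d)=O(d^{11}b^4)$ nodes.
So the graph has $O(d^{15}b^4)$ nodes.
By Lemma \ref{lem:forced}, every subset preserver contains all the lines, which together have
$$\Theta(d^{10}b^2\ell)=\Theta(d^{16}b^4)$$
edges.

Given $n$ and $\sigma$, let $d^*=(\sigma^4/n)^{1/5}$ and $b^*=\sigma/(d^*)^5$.
Then $(d^*)^{15}(b^*)^4=n$, and $\sigma\le n^{7/23}$ is equivalent to $b^*\ge(d^*)^2$.
Take $d=\lfloor c_0d^*\rfloor$ and $b=\lfloor b^*\rfloor$ for a small absolute constant $c_0$, and pad the graph to $n$ nodes.
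This forces $\Omega(nd^*)=\Omega(n^{4/5}\sigma^{4/5})$ edges.
If $d<2$, the claimed bound is only $\Omega(n)$, and a path with two terminals suffices.
\end{proof}

\section{Periodic Graphs}

We now prove Theorem \ref{thm:periodic}.
Throughout, $\Gamma$ is an abelian group of order at most $n$, and $n$ is sufficiently large.
For $A\subseteq\Gamma$, we write $tA$ for the set of sums of exactly $t$ elements of $A$, repetitions allowed.

\subsection{Reduction to Rigid Sets}

\begin{definition}[Rigidity]
A set $A\subseteq\Gamma$ is \emph{$\ell$-rigid} if, for every $j\le\ell$, the equation $a_1+\dots+a_j=ja$ with $a,a_1,\dots,a_j\in A$ forces $a_1=\dots=a_j=a$.
\end{definition}

Rigidity passes to subsets and translates. For $x,y\ge0$, define
$$f_j(x,y):=jx+\frac{j+1}{j-1}\,y,\qquad f(x,y):=\inf_{j\ge2}f_j(x,y),$$
where $j$ ranges over the integers.
The main work is the following bound, which we prove in Section \ref{sec:rigid}.

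\begin{theorem}\label{thm:rigid}
Fix $\gamma>0$.
If $f(x,y)\ge1$, then every $n^{x+\gamma}$-rigid subset of $\Gamma$ has at most $n^{y+\gamma}$ elements.
\end{theorem}

To use it, we show that shortest words can be made to stay almost entirely inside a rigid set.

\begin{lemma}[Canonical Words]\label{lem:canon}
For every $S\subseteq\Gamma$ and $\ell\ge1$ there is an $\ell$-rigid set $A\subseteq S$ with the following property.
Every sum of elements of $S$ has a shortest representation in which at most $\ell\log_2n$ terms lie outside $A$.
\end{lemma}
\begin{proof}
Start with $A=S$.
While $A$ is not $\ell$-rigid, take an offending equation and cancel the copies of $a$ on its left side.
This writes $ja$, for some $1\le j\le\ell$, as a sum of $j$ elements of $A\setminus\{a\}$.
Delete $a$ from $A$.

Order $S$ by time of deletion, with the survivors last.
Among the shortest representations of a given element, choose the one whose vector of multiplicities is lexicographically smallest.
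Each deleted element has multiplicity less than $\ell$, since otherwise its equation would give a smaller vector.

Suppose two different subsets of the support have the same sum.
Exchanging them in either direction gives two new representations whose vectors average to ours.
One of them is shorter, or has equal length and is lexicographically smaller, which is impossible.
So the support has at most $\log_2n$ elements.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:periodic}]
Let $M=\CE(n,p)$, and define $x,y\ge0$ by $n^x=M/p$ and $n^y=M/n$.
The inequality $f_k(x,y)\ge1$ rearranges to $M^{k^2+1}\ge n^{2k}p^{k^2-k}$, so $f(x,y)\ge1$.
Let $\ell=n^{x+\gamma}$.

Write the nodes as pairs $(o,g)$, where $o$ is an orbit and $g\in\Gamma$.
A walk is determined by its first node and a sequence of \emph{steps}.
Each step moves from one orbit to a possibly different one and adds an element of $\Gamma$, and it is available at every node of its first orbit.
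A \emph{loop} at $o$ is a sequence of steps from $o$ back to $o$, and its \emph{shift} is the sum of its elements.
Since $\Gamma$ is abelian, inserting a loop at any visit to $o$ translates the last node of a walk by the shift.

For each orbit $o$ and $1\le j\le m$, let $S_{o,j}$ be the set of shifts of $j$-step loops at $o$, and fix one such loop for each shift.
Let $A_{o,j}\subseteq S_{o,j}$ be given by Lemma \ref{lem:canon}.
Add to the preserver all translates of the fixed loops with shifts in $A_{o,j}$.
By Theorem \ref{thm:rigid}, this costs at most $m^2\cdot n^{y+\gamma}\cdot|\Gamma|\cdot m=m^2n^\gamma M$ edges.

Now take a shortest path for a demand pair, and cut it at its first visit to each orbit.
From each of the at most $m$ pieces, remove loops of at most $m$ steps until fewer than $m$ steps remain.
The remaining skeleton has at most $m^2$ steps, and it still visits every orbit that the path visited.
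For each $(o,j)$, replace the removed $j$-step loops at $o$ by the representation of their total shift from Lemma \ref{lem:canon}, and insert the corresponding fixed loops at a visit to $o$.

The resulting walk has the same endpoints and is no longer than the path.
At most $m^2+m^3\ell\log_2n$ of its edges are missing from the preserver, and we add them.
Over all pairs this costs $O(m^3n^\gamma M\log n)$ edges.
Since $\gamma$ was arbitrary, the bound follows.
\end{proof}

\subsection{Convex Models}

We next attach a polytope to a set $A\subseteq\Gamma$ and an integer $t\ge1$.
Call $\psi:A\to\RR$ \emph{$t$-additive} if $\sum_i\psi(a_i)=\sum_i\psi(b_i)$ whenever $a_1+\dots+a_t=b_1+\dots+b_t$ in $\Gamma$.
These functions form a vector space containing the constants.
Choose a basis $1,\psi_1,\dots,\psi_k$, and put
$$\phi=(\psi_1,\dots,\psi_k),\qquad K=\conv\phi(A)\subseteq\RR^k.$$
We call this the \emph{$t$-model} of $A$ and $k$ its \emph{dimension}.
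The polytope $K$ is full-dimensional, and every $t$-additive function is an affine function of $\phi$.
Changing the basis applies an invertible affine map to $K$.

The next lemma says that a rigid set has no point deep inside its model.
Let $L=\lceil\log_2n\rceil$.

\begin{lemma}[Interior Points]\label{lem:interior}
Suppose that $|A|\ge2$ and that the $t$-model of $A$ has dimension $k\le t$.
Suppose that some $a\in A$ and $0<\eta\le1$ satisfy $\phi(a)+\eta(\phi(a)-z)\in K$ for all $z\in K$.
Then $A$ is not $(5L^{12}t/\eta)$-rigid.
\end{lemma}
\begin{proof}
Translate so that $a=0$ and $\phi(0)=0$.
Then $-\eta K\subseteq K$, and the sets $jA$ increase with $j$.
It suffices to write $0$ as a sum of at most $5L^{12}t/\eta$ elements of $A$, not all zero.

Since $|\Gamma|\le2^L$, there is $0\le j<L$ such that $X=(jt)A$ and $Y=X+tA$ satisfy $|Y|\le2|X|$.
For a character $\chi$ of $\Gamma$, let $\mu(\chi)$ be its average over $Y$.
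Call $\chi$ \emph{large} if $|\mu(\chi)|\ge1-L^{-10}$.

\emph{Large characters are linear in the model.}
Let $\chi$ be large and let $\omega=\mu(\chi)/|\mu(\chi)|$.
The average of $|\chi-\omega|^2$ over $Y$ is at most $2L^{-10}$.
For $z\in tA$, both $X$ and $X+z$ lie in $Y$, so the average over either of them is at most $4L^{-10}$.
The triangle inequality in $L^2(X)$ now gives $|\chi(z)-1|\le4L^{-5}$.
Thus $\chi(z)=e^{i\psi(z)}$ with $|\psi(z)|\le7L^{-5}$ for all $z\in tA$.

These angles are too small to wrap around.
Induction over partial sums therefore gives $\psi(a_1+\dots+a_t)=\sum_i\psi(a_i)$ for all $a_i\in A$.
So $\psi$ is $t$-additive on $A$, and $\psi=\lambda\circ\phi$ on $A$ for a linear function $\lambda$ satisfying
$$|\lambda|\le7L^{-5}/t\quad\text{on }K.$$

\emph{The phase of $\mu(\chi)$.}
For each $u\in Y$, fix a representation as a sum of $Lt$ elements of $A$, and let $\Phi(u)\in LtK$ be the sum of their images under $\phi$.
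Let $\bar\Phi$ be the average of $\Phi$ over $Y$.
For a large $\chi$ and uniform $u\in Y$, the variable $U=\lambda(\Phi(u)-\bar\Phi)$ has mean zero and satisfies $|U|\le14L^{-4}$.
Also $\mu(\chi)=e^{i\lambda(\bar\Phi)}\,\mathbb{E}e^{iU}$.
Here $\mathbb{E}\cos U\ge1/2$ and $|\mathbb{E}\sin U|=O(L^{-12})$.
With $q=2L^{11}$, the argument of $\mu(\chi)^q$ is therefore $\lambda(q\bar\Phi)+O(1/L)$.

\emph{Cancelling the phase.}
We have $-q\bar\Phi\in(qLt/\eta)K$.
By Carath\'eodory's theorem, it is a nonnegative combination of $k+1$ points of $\phi(A)$, with coefficients summing to $qLt/\eta$.
Round the coefficients down and append one nonzero element of $A$.
This gives a list of at most $qLt/\eta+1$ elements of $A$; call its sum $w$.
For every large $\chi$, the argument of $\chi(w)$ is $-\lambda(q\bar\Phi)$, up to an error of $(k+2)\cdot7L^{-5}/t=O(L^{-5})$.
So $\mu(\chi)^q\chi(w)$ has positive real part.

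For independent uniform $u_1,\dots,u_q\in Y$, Fourier inversion gives
$$|\Gamma|\cdot\Pr[u_1+\dots+u_q+w=0]=\sum_\chi\mu(\chi)^q\chi(w).$$
The trivial character contributes $1$, and the other large characters have positive real part.
The remaining ones contribute at most $n(1-L^{-10})^q\le ne^{-2L}<1$ in absolute value.
So the probability is positive.
This writes $0$ as a sum of at most $qLt+qLt/\eta+1\le5L^{12}t/\eta$ elements of $A$, one of which is nonzero.
\end{proof}

\subsection{Shrinking and Narrowing}

We have two ways to make $tA$ smaller: use fewer summands, or use fewer elements.
The gain from each is controlled by the dimension of the model.
Below, $C_k$ denotes a constant depending only on $k$.

\begin{lemma}\label{lem:moves}
Suppose that the $t$-model of $A$ has dimension $1\le k\le t$, and let $0<\theta\le1/2$ satisfy $\theta^2t\ge1$.
\begin{itemize}
\item (Shrinking) $\big|\lfloor\theta t\rfloor A\big|\le C_k\theta^k|tA|$.
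\item (Narrowing) If $A$ is $(10kL^{12}t/\theta^2)$-rigid, then there is $A'\subseteq A$ with
$$|A'|\ge\theta^{k-1}|A|/C_k\qquad\text{and}\qquad\big|\lfloor t/2\rfloor A'\big|\le C_k\theta^{k+1}|tA|.$$
\end{itemize}
\end{lemma}
\begin{proof}
By John's theorem, we may assume $B\subseteq K\subseteq kB$, where $B$ is the Euclidean unit ball.

We begin with a packing bound.
Let $A'\subseteq A$ and $t'\le t/2$, and suppose that $t'\conv\phi(A')$ lies in a rectangular box with side lengths $s_1,\dots,s_k\ge1$.
We claim that
\begin{equation}\label{eq:pack}
|t'A'|\le C_k\,|tA|\prod_{i=1}^k\frac{s_i}{t}.
\end{equation}
Every point of $(t/2)B$ lies in $(t-t')K$.
By Carath\'eodory's theorem and rounding, it is within distance $k(k+1)$ of a sum of $t-t'$ points of $\phi(A)$.
Place a grid in $(t/2)B$, aligned with the box, with spacings $s_i+2k(k+1)+1$.
It has at least $C_k^{-1}\prod_i(t/s_i)$ points.
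For each grid point, choose $t-t'$ elements of $A$ as above, and let $z$ be their sum in $\Gamma$.
The sets $z+t'A'\subseteq tA$ are pairwise disjoint, because $\phi$ is $t$-additive and the corresponding translates of the box are disjoint.
This proves \eqref{eq:pack}.

Shrinking is the case $A'=A$, $t'=\lfloor\theta t\rfloor$ and $s_i=2k\theta t$.

For narrowing, note that no ball of radius $\theta^2$ around a point $\phi(a)$ is contained in $K$.
Otherwise Lemma \ref{lem:interior} would apply with $\eta=\theta^2/(2k)$.
So for each $a\in A$ we can choose a boundary point $z_a$ of $K$ with $|z_a-\phi(a)|\le\theta^2$, and an outer unit normal $\nu_a$ at $z_a$.

The points $z_a+\nu_a$ lie on the boundary of $K+B$.
This boundary is the image of the sphere of radius $k+1$ under nearest-point projection, which is $1$-Lipschitz.
It can therefore be divided into at most $C_k\theta^{-(k-1)}$ parts of diameter at most $\theta$.
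Let $A'$ be the set of elements mapped to a most popular part.
For $a,b\in A'$, convexity gives
$$\langle z_a-z_b,\nu_a\rangle\ge0\ge\langle z_a-z_b,\nu_b\rangle,$$
and the choice of $A'$ gives
$$\theta^2\ge|z_a-z_b|^2+2\langle z_a-z_b,\nu_a-\nu_b\rangle+|\nu_a-\nu_b|^2.$$
Hence $|z_a-z_b|\le\theta$ and $0\le\langle z_a-z_b,\nu_a\rangle\le\theta^2$.
Fixing $a$, we see that $\phi(A')$ lies in a box with one side of length $3\theta^2$ and $k-1$ sides of length $4\theta$.
Now apply \eqref{eq:pack} with these side lengths multiplied by $t$.
\end{proof}

\subsection{The Size of Rigid Sets}\label{sec:rigid}

We now alternate between the two moves, always choosing one that pays for the resulting decrease in $f$.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that $A$ is $n^{x+\gamma}$-rigid and $|A|>n^{y+\gamma}$.
Choose $\eps>0$ small in terms of $\gamma$, and let $\delta=\eps^2/2$ and $\theta=n^{-\delta}$.
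Hidden constants in this proof depend only on $\eps$.

We construct sets $A_i\subseteq A$, integers $1\le t_i\le n^x$, and reals $x_i,y_i\ge0$ such that
\begin{equation}\label{eq:inv}
t_i=\Omega(n^{x_i}),\qquad|A_i|=\Omega(n^{y_i+\gamma/2}),\qquad|t_iA_i|=O\big(n^{f(x_i,y_i)-\gamma/2}\big).
\end{equation}
Start with $A_0=A$, $t_0=\lfloor n^x\rfloor$, $x_0=x$ and $y_0=y+\gamma/2$.
Then \eqref{eq:inv} holds because $f(x_0,y_0)\ge1+\gamma/2$.
We stop as soon as $x_i<\eps$ or $y_i<\eps$.

Suppose we have not stopped, and let $k$ be the dimension of the $t_i$-model of $A_i$.
Any $k+1$ elements with affinely independent images have $\binom{t_i+k}{k}$ distinct sums of length $t_i$.
Since $t_i=\Omega(n^\eps)$ and $|\Gamma|\le n$, this forces $k\le2/\eps$.
Lemma \ref{lem:interior} with $\eta=1$ rules out $k=0$.
Both parts of Lemma \ref{lem:moves} apply, since $\theta^2t_i\ge1$ and $10kL^{12}t_i/\theta^2\le n^{x+\gamma}$.
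We will use the identity
$$f_{j+1}(u,v)-f_j(u,v)=u-\frac{2v}{j(j-1)}.$$

\emph{Case 1: $k(k-1)(x_i-\delta)\ge2y_i$.}
We shrink, and set $(x_{i+1},y_{i+1})=(x_i-\delta,y_i)$.
Here $k\ge2$, and at the new point $f_j$ is nondecreasing in $j$ for $j\ge k$.
So the infimum there is attained at some $j\le k$, and
$$f(x_i,y_i)\le f(x_{i+1},y_{i+1})+k\delta.$$
The sumset decreases by a factor $\Omega(n^{k\delta})$, so \eqref{eq:inv} is maintained.

\emph{Case 2: $k(k-1)(x_i-\delta)<2y_i$.}
We narrow, and set $(x_{i+1},y_{i+1})=(x_i,\,y_i-(k-1)\delta)$.
If $k=1$, the point does not move and \eqref{eq:inv} is immediate.
Otherwise, since $(k+2)\delta\le2\eps\le2x_i$, we have
$$2y_{i+1}>(k-1)\big(kx_i-(k+2)\delta\big)\ge(k-1)(k-2)x_i.$$
So at the new point $f_j$ is nonincreasing for $2\le j\le k$, and the infimum can be taken over $j\ge k$.
For these $j$ we have $\frac{j+1}{j-1}(k-1)\le k+1$, so
$$f(x_i,y_i)\le f(x_{i+1},y_{i+1})+(k+1)\delta.$$
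The sumset decreases by a factor $\Omega(n^{(k+1)\delta})$, so \eqref{eq:inv} is maintained.

Each round divides $|t_iA_i|$ by at least $n^{\delta/2}$.
We therefore stop within $2/\delta$ rounds, which also justifies the hidden constants.

If we stop with $x_i<\eps$, take $j=\lceil\eps^{-1/2}\rceil+1$.
Since $y_i\le1$, we get $f(x_i,y_i)\le y_i+5\sqrt\eps$.
For small $\eps$, the invariant \eqref{eq:inv} then contradicts $|t_iA_i|\ge|A_i|$.

If we stop with $y_i<\eps$, then $f(x_i,y_i)\le2x_i+3\eps$.
Choose three elements of $A_i$.
Their sums of length $t_i$ are all distinct: after cancelling common terms in a coincidence, one side would use a single element, contrary to rigidity.
So $|t_iA_i|\ge t_i^2/2=\Omega(n^{2x_i})$, which again contradicts \eqref{eq:inv}.
\end{proof}

\subsection{The Matching Lower Bound}

It remains to check that the bounds of \cite{CE06} can be realized by Cayley graphs.
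We use a paraboloid on a torus.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:periodic}]
Fix $k\ge2$ and integers $\ell,N\ge1$, and let $h=kN^2$.
Take the Cayley graph of $\ZZ_{3\ell N}^{k-1}\times\ZZ_{3\ell h}$ with generators $\pm v_a$, where $v_a=(a,h-|a|^2)$ and $a\in\{1,\dots,N\}^{k-1}$.

On $\ZZ^k$, the linear function $(y,z)\mapsto z+2\langle a,y\rangle$ takes the positive value $h+|a|^2-|a-b|^2$ at $v_b$.
So $v_a$ is its unique maximizer among the generators.
Two sums of at most $\ell$ generators agree on the torus only if they agree in $\ZZ^k$.
Hence $\ell$ steps of $v_a$ always form a unique shortest path.

Each $v_a$ has order at least $3\ell$, so at least half of all edges split into edge-disjoint paths of this kind.
Taking their endpoints as demand pairs gives $n'=\Theta_k(\ell^kN^{k+1})$ nodes, $E'=\Theta(n'N^{k-1})$ forced edges, and $E'/\ell$ pairs.

Let $E_k$ be the $k$th term of $\CE(n,p)$.
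If $E_k\ge\max\{n,p\}$, choose $\ell=\lceil E_k/p\rceil$ and $N=\lceil(E_k/n)^{1/(k-1)}\rceil$.
Then $n'=\Theta_k(n)$, there are $\Theta_k(p)$ pairs, and $E'=\Theta_k(E_k)$.
Rescaling $n$ and $p$ by constants changes $E_k$ by only a constant factor.
Cycles and cliques give the bounds $\Omega(n)$ and $\Omega(p)$.
Finally, $E_k\le pn^{2/k}$, so letting the largest allowed $k$ grow slowly gives $n^{-o(1)}\CE(n,p)$.
\end{proof}

Our upper bound uses commutativity twice: to sort a shortest path into a few straight runs, and to obtain one linear model that is valid at every node.
A proof of Conjecture \ref{cjt:ce} along these lines would need substitutes for both.

\begin{thebibliography}{CCTY26}
\bibitem[AB17]{AB17} A. Abboud and G. Bodwin. The 4/3 additive spanner exponent is tight. \emph{J. ACM} 64(4), 2017.
\bibitem[And63]{And63} G. E. Andrews. A lower bound for the volume of strictly convex bodies with many boundary lattice points. \emph{Trans. Amer. Math. Soc.} 106, 1963.
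\bibitem[BI75]{BI75} E. M. Bronshtein and L. D. Ivanov. The approximation of convex sets by polyhedra. \emph{Siberian Math. J.} 16, 1975.
\bibitem[Bod21]{Bod21} G. Bodwin. New results on linear size distance preservers. \emph{SIAM J. Comput.} 50(2), 2021.
\bibitem[BV21]{BV21} G. Bodwin and V. Vassilevska Williams. Better distance preservers and additive spanners. \emph{ACM Trans. Algorithms} 17(4), 2021.
\bibitem[CCTY26]{CCTY26} Y. Chen, Y. Chen, Z. Tan and M. Yang. Improved bounds on distance preservers. arXiv:2611.05878, 2026.
\bibitem[CE06]{CE06} D. Coppersmith and M. Elkin. Sparse sourcewise and pairwise distance preservers. \emph{SIAM J. Discrete Math.} 20(2), 2006.
\bibitem[Dud74]{Dud74} R. M. Dudley. Metric entropy of some classes of sets with differentiable boundaries. \emph{J. Approx. Theory} 10, 1974.
\bibitem[ES06]{ES06} F. Eisenbrand and G. Shmonin. Carath\'eodory bounds for integer cones. \emph{Oper. Res. Lett.} 34, 2006.
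\bibitem[GP26]{GP26} N. Green-Maimon and M. Parter. Distance preservers of nearly conjectured size. arXiv:2612.23379, 2026.
\bibitem[GR07]{GR07} B. Green and I. Z. Ruzsa. Freiman's theorem in an arbitrary abelian group. \emph{J. London Math. Soc.} 75, 2007.
\bibitem[Hes03]{Hesse03} W. Hesse. Directed graphs requiring large numbers of shortcuts. \emph{SODA}, 2003.
\bibitem[PZ24]{PZ24} H. T. Pham and D. Zakharov. Sharp bound for the Erd\H{o}s--Straus non-averaging set problem. arXiv preprint, 2024.
\end{thebibliography}

\end{document}
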